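\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Linear maps and the Riesz-Sobolev inequality]{The linear maps that obey a dimension-free Riesz-Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rearrangement inequalities of Riesz-Sobolev and of Rogers and Brascamp-Lieb-Luttinger concern linear maps with scalar coefficients. We determine all families of linear maps for which such an inequality holds with a constant independent of the dimension. They are the families whose linear relations have similarities as coefficients, and they include quaternionic and octonionic families. For every other family the constant grows exponentially. The same families are characterized by a sharp inequality with Barenblatt extremizers, which we prove by means of the porous medium equation. When the target spaces have odd dimensions, the classical rearrangement inequality is the only one.
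\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rearrangement for general linear maps}
Let $H,H_1,\dots,H_m$ be Euclidean spaces of positive dimensions $N,d_1,\dots,d_m$. A \emph{datum} is a family $\bB=(B_1,\dots,B_m)$ of linear surjections $B_j:H\to H_j$ with $\bigcap_j\ker B_j=\{0\}$. Each $B_j$ acts coordinatewise from $H^n$ to $H_j^n$. For nonnegative Borel functions $f_j$ on $H_j^n$, set
\[
\Lambda_n(\bff)=\int_{H^n}\prod_{j=1}^m f_j(B_jx)\,dx .
\]
We assume throughout that the sets $\{f_j>s\}$, $s>0$, have finite measure, and we write $f_j^\star$ for the symmetric nonincreasing rearrangement of $f_j$. Let $C_n\in[1,\infty]$ be the optimal constant in
\begin{equation}\label{eq:RS}
\Lambda_n(\bff)\le C_n\,\Lambda_n(\bff^\star).
\end{equation}

The Riesz-Sobolev inequality \cite{Riesz,Sobolev} says that $C_n=1$ for the three maps $x$, $y$, $x+y$. Rogers \cite{Rogers} and Brascamp, Lieb and Luttinger \cite{BLL} proved that $C_n=1$ for every \emph{scalar} datum, meaning that $H=(\R^d)^r$ and $B_jx=\sum_i a_{ji}x_i$ with $a_{ji}\in\R$. For such data the theory is now very precise. Burchard \cite{Burchard} found the cases of equality in the Riesz-Sobolev inequality, Christ \cite{Christ} added a quadratic remainder term, and Christ and O'Neill \cite{CO} treated more general scalar data.

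This theory relies on Steiner symmetrization, which is available because scalar maps commute with the diagonal action of $\operatorname{Gl}(d)$. In \cite{Christ} it enters twice: in the flow that reduces matters to small perturbations of balls, and in the analysis of the second variation. Christ and Maldague \cite{CM} studied a form without this invariance, and found that maximizers can cease to exist under small perturbations of a scalar datum. One would like to know which data admit a rearrangement inequality at all.

The answer involves the following notion. A \emph{similarity} is a positive multiple of a surjective linear isometry. For $S\subset\{1,\dots,m\}$ let $V_S=\bigcap_{i\in S}\ker B_i$, with $V_\emptyset=H$.

\begin{definition}\label{def:conformal}
A datum is \emph{conformal} if the following hold for all $S,j,k$.
\begin{enumerate}
\item[(a)] $B_jV_S$ is either $\{0\}$ or $H_j$.
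\item[(b)] If the restrictions of $B_j$ and $B_k$ to $V_S$ are nonzero and have the same kernel, then $B_k=UB_j$ on $V_S$ for some similarity $U:H_j\to H_k$.
\end{enumerate}
\end{definition}

Let $\mathbb K$ be $\R$, $\mathbb C$ or the quaternions. Every datum of the form $B_jx=\sum_ia_{ji}x_i$ on $\mathbb K^r$, with $a_{ji}\in\mathbb K$, is conformal, because each $V_S$ is a right $\mathbb K$-subspace. For a second class of examples, let $A_j$ be distinct elements of a linear space of $d\times d$ matrices whose nonzero elements are similarities. The maps $y$ and $x+A_jy$ on $\R^d\times\R^d$ then form a conformal datum. Left multiplications by octonions are an instance, and Clifford modules furnish others.

The Loomis-Whitney datum in $\R^3$ violates (a). The four maps $x$, $y$, $x+y$, $x+Ay$ are conformal only when each of $A$ and $A-I$ is zero or a similarity.

Our main result is a dichotomy.

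\begin{theorem}\label{thm:main}
If $\bB$ is conformal, then for every $n\ge1$,
\[
C_{n+1}\le C_n\le e^{2m}\,2^{N/2}\,\Gamma(1+\tfrac N2).
\]
If $\bB$ is not conformal, then there exists $\beta>1$ such that $C_n\ge\beta^n$ for every $n\ge1$.
\end{theorem}

The upper bound depends neither on $n$ nor on the coefficients of the maps.

Call two data \emph{equivalent} if they differ by an invertible linear change of variables in $H$ and by isometries of the $H_j$. This does not affect $C_n$. The \emph{direct sum} of two data is the union of the two families, acting on separate variables. In odd dimensions the inequality of \cite{Rogers,BLL} has a converse.

\begin{theorem}\label{thm:odd}
Suppose that every $d_j$ is odd. The following are equivalent.
\begin{enumerate}
\item $C_n=1$ for some $n$.
\item $C_n=1$ for every $n$.
\item $\bB$ is conformal.
\item $\bB$ is equivalent to a direct sum of scalar data.
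\end{enumerate}
\end{theorem}

\subsection{A sharp variant}
Theorem~\ref{thm:main} is deduced from an inequality with constant exactly $1$. A function $f$ on $H_j^{n+1}=H_j^n\times H_j$ is \emph{partially symmetric} if, for each $x$, the value $f(x,y)$ is a nonincreasing function of $|y|$. The dependence on $x$ is unrestricted.

\begin{theorem}\label{thm:sharp}
Let $n\ge1$. The inequality
\begin{equation}\label{eq:sharp}
\Lambda_{n+1}(\bff)\le\Lambda_{n+1}(\bff^\star)
\end{equation}
holds for all partially symmetric $f_1,\dots,f_m$ if and only if $\bB$ is conformal.
\end{theorem}

This can be restated without any symmetry hypothesis. Let $\Phi_n(v_1,\dots,v_m)$ be the value of $\Lambda_n$ on the indicator functions of centered balls of measures $v_j$. Then \eqref{eq:sharp} is equivalent to
\begin{equation}\label{eq:L1}
\int_{H^n}\Phi_1\big(u_1(B_1x),\dots,u_m(B_mx)\big)\,dx
\le\Phi_{n+1}\Big(\int u_1,\dots,\int u_m\Big)
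\end{equation}
for all nonnegative $u_j\in L^1(H_j^n)$. The right-hand side is attained, for every choice of the integrals, by the Barenblatt profiles
\[
u_j(x)=\omega_{d_j}(R_j^2-|x|^2)_+^{d_j/2},
\]
where $\omega_d$ is the volume of the unit ball of $\R^d$.

We expect that $C_n=1$ for every conformal datum. That statement is \emph{not} proved here. For general conformal data we obtain the constant $1$ only for partially symmetric functions, and the constant of Theorem~\ref{thm:main} for arbitrary functions. Since $C_n$ is nonincreasing, it would be enough to treat $n=1$.

There are several related results. Lieb's theorem \cite{Lieb} applies to every datum, but it bounds $\Lambda_n$ in terms of $L^p$ norms, and its extremizers are Gaussians. Haddad \cite{Haddad} has proved a rearrangement inequality of a different kind, for functions on spaces of matrices. Our proof of \eqref{eq:L1} is a nonlinear counterpart of the heat flow proofs of Brascamp-Lieb inequalities by Carlen, Lieb and Loss \cite{CLL} and by Bennett, Carbery, Christ and Tao \cite{BCCT}. Equations of porous medium type were used by Ishige, Liu and Salani \cite{ILS} to prove the Borell-Brascamp-Lieb inequality. As in \cite{BLL}, positivity ultimately comes from the Brunn-Minkowski inequality, here in Anderson's form \cite{Anderson}. Definition~\ref{def:conformal} is closely related to the representations of matroids over skew partial fields of Pendavingh and van Zwam \cite{PZ}.

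\section{Notation and reformulation}

We write $|E|$ for Lebesgue measure and $\Lambda_n(\bE)$ for $\Lambda_n(\one_{E_1},\dots,\one_{E_m})$. For $r\in[0,\infty)^m$ let
\[
F_n(r)=\big|\{x\in H^n:\ |B_jx|<r_j\ \text{for all } j\}\big|.
\]
Thus $\Phi_n(v)=F_n(r)$ when $v_j=\omega_{nd_j}r_j^{nd_j}$. The function $F_n$ is finite, lower semicontinuous, nondecreasing in each variable, and homogeneous of degree $nN$. The set $\{(x,r):|B_jx|<r_j\text{ for all }j\}$ is convex, so by the Brunn-Minkowski inequality $\log F_n$ is concave on $(0,\infty)^m$.

Since $f_j=\int_0^\infty\one_{\{f_j>s\}}\,ds$, both \eqref{eq:RS} and \eqref{eq:sharp} reduce to the case of indicator functions. Up to a null set, a superlevel set of a partially symmetric function has the form
\[
E_j=\{(x,y)\in H_j^n\times H_j:\ \omega_{d_j}|y|^{d_j}<u_j(x)\}.
\]
For such sets $|E_j|=\int u_j$, and $\Lambda_{n+1}(\bE)$ is the left-hand side of \eqref{eq:L1}. Hence \eqref{eq:sharp} and \eqref{eq:L1} are equivalent.

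We next express conformality analytically.

\begin{lemma}\label{lem:factor}
Let $\bB$ be conformal. If $B_jV_S=H_j$ and $B_kV_{S\cup\{j\}}=\{0\}$, then $B_k=UB_j$ on $V_S$, where $U$ is zero or a similarity.
\end{lemma}

\begin{proof}
The hypotheses give a unique linear map $U$ with $B_k=UB_j$ on $V_S$. Its kernel is $B_jV_{S\cup\{k\}}$, which by (a) is $H_j$ or $\{0\}$. In the first case $U=0$. In the second case (b) applies.
\end{proof}

For $c\in(0,\infty)^m$ the operator $A(c)=\sum_jc_jB_j^*B_j$ is positive definite. We say that an operator is scalar if it is a real multiple of the identity.

\begin{proposition}\label{prop:analytic}
$\bB$ is conformal if and only if $B_jA(c)^{-1}B_j^*$ is scalar for every $j$ and every $c\in(0,\infty)^m$.
\end{proposition}

\begin{proof}
For $c\in[0,\infty)^m$, and for $S,j$ with $B_jV_S=H_j$, define a quadratic form on $H_j$ by
\[
q_{S,j,c}(\xi)=\min\Big\{\sum_ic_i|B_ix|^2:\ x\in V_S,\ B_jx=\xi\Big\}.
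\]
Call a quadratic form radial if it is a multiple of $|\xi|^2$. If all $c_i>0$, then Lagrange multipliers give
\[
q_{\emptyset,j,c}(\xi)=\big\langle(B_jA(c)^{-1}B_j^*)^{-1}\xi,\xi\big\rangle .
\]
For general $c$ we have $q_{\emptyset,j,c}=\inf_{\eps>0}q_{\emptyset,j,c+(\eps,\dots,\eps)}$. The condition in the proposition therefore says that $q_{\emptyset,j,c}$ is radial for all $j$ and all $c\in[0,\infty)^m$.

Assume this condition. The form $q_{\emptyset,j,\one_S}$ vanishes exactly on $B_jV_S$, which proves (a). In the situation of (b), we have $B_k=UB_j$ on $V_S$ for a linear bijection $U:H_j\to H_k$. We claim that
\[
\lim_{t\to\infty}q_{\emptyset,j,\,t\one_S+\one_{\{k\}}}(\xi)=|U\xi|^2 .
\]
Indeed, we are minimizing $t|\sigma|^2+|\eta|^2$ over the closed affine space of all $(\sigma,\eta)=((B_ix)_{i\in S},B_kx)$ with $B_jx=\xi$. The minimum is at most $|U\xi|^2$. So the minimizers are bounded, and each of their limit points has $\sigma=0$, hence $\eta=U\xi$. This proves the claim. Thus $|U\xi|^2$ is radial, and $U$ is a similarity.

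Conversely, let $\bB$ be conformal. We show that every $q_{S,j,c}$ is radial, by induction on the number of nonzero $c_i$. The case $c=0$ is trivial. Let $c_k>0$, and let $c'$ be obtained from $c$ by replacing $c_k$ with $0$.

If $B_kV_{S\cup\{j\}}=\{0\}$, then $q_{S,j,c}(\xi)=q_{S,j,c'}(\xi)+c_k|U\xi|^2$ with $U$ as in Lemma~\ref{lem:factor}. This is radial.

Otherwise, by (a), the map $(B_j,B_k):V_S\to H_j\times H_k$ is surjective. Put
\[
Q(\xi,\eta)=\min\Big\{\sum_ic_i'|B_ix|^2:\ x\in V_S,\ B_jx=\xi,\ B_kx=\eta\Big\}.
\]
The forms $Q(\xi,0)=q_{S\cup\{k\},j,c'}(\xi)$ and $Q(0,\eta)=q_{S\cup\{j\},k,c'}(\eta)$ are radial by induction. Hence
\[
Q(\xi,\eta)=a|\xi|^2+2\langle T\xi,\eta\rangle+b|\eta|^2
\]
for some $a,b\ge0$ and some linear map $T$. If $b=0$, then $T=0$ because $Q\ge0$. If $b>0$, then
\[
a|\xi|^2-b^{-1}|T\xi|^2=\min_\eta Q(\xi,\eta)=q_{S,j,c'}(\xi)
\]
is radial. In both cases $|T\xi|^2$ is radial, and therefore so is
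\[
q_{S,j,c}(\xi)=\min_\eta\big(Q(\xi,\eta)+c_k|\eta|^2\big)=a|\xi|^2-(b+c_k)^{-1}|T\xi|^2.\qedhere
\]
\end{proof}

The proof of \eqref{eq:L1} uses conformality only through the next lemma.

\begin{lemma}\label{lem:isotropy}
Let $\bB$ be conformal, and write $\pi(y)=(|B_1y|^2,\dots,|B_my|^2)$. For every bounded Borel function $g$ on $[0,\infty)^m$ with bounded support, and every selfadjoint operator $M$ on $H_j$,
\[
\int_H\langle MB_jy,B_jy\rangle\,g(\pi(y))\,dy=\frac{\tr M}{d_j}\int_H|B_jy|^2\,g(\pi(y))\,dy .
\]
\end{lemma}

\begin{proof}
We may assume that $\tr M=0$. Let $\mu$ be the image under $\pi$ of the finite signed measure
\[
\langle MB_jy,B_jy\rangle\, e^{-\sum_i|B_iy|^2}\,dy .
\]
Let $c\in[0,\infty)^m$ and $A=A(c+(1,\dots,1))$. The Laplace transform of $\mu$ at $c$ is
\[
\int_H\langle MB_jy,B_jy\rangle e^{-\langle Ay,y\rangle}dy
=\tfrac12\tr(MB_jA^{-1}B_j^*)\int_He^{-\langle Ay,y\rangle}dy .
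\]
This vanishes by Proposition~\ref{prop:analytic}. Hence $\mu=0$. Integrating $g(s)e^{\sum_is_i}$ against $\mu$ gives the lemma.
\end{proof}

\section{Nonconformal data}\label{sec:nec}

Suppose that $\bB$ is not conformal. By Proposition~\ref{prop:analytic} there are $c$ and $k$ such that the traceless part $M$ of $B_kA(c)^{-1}B_k^*$ is nonzero. Let $g_j(\xi)=e^{-c_j|\xi|^2}$ for all $j$. Put $f_j=g_j$ for $j\ne k$, and
\[
f_k(\xi)=\exp\big(-c_k\langle e^{-\eps M}\xi,\xi\rangle\big).
\]
Then $\Lambda_1(\bff)$ is a constant multiple of $(\det A_\eps)^{-1/2}$, where
\[
A_\eps=A(c)+c_kB_k^*(e^{-\eps M}-I)B_k .
\]
Moreover,
\[
\frac{d}{d\eps}\Big|_{\eps=0}\log\det A_\eps=-c_k\tr\big(MB_kA(c)^{-1}B_k^*\big)=-c_k\tr(M^2)<0 .
\]
We may therefore fix $\eps>0$ such that $\beta=\Lambda_1(\bff)/\Lambda_1(\mathbf g)>1$.

Since $\det e^{-\eps M}=1$, the rearrangement of the tensor power $f_j^{\otimes n}$ is the radial Gaussian $g_j^{\otimes n}$. The forms factor over tensor products, so $C_n\ge\beta^n$. Likewise the functions $f_j^{\otimes n}\otimes g_j$ are partially symmetric, have rearrangements $g_j^{\otimes(n+1)}$, and violate \eqref{eq:sharp} by the factor $\beta^n$. This proves the second assertion of Theorem~\ref{thm:main}, and the necessity of conformality in Theorem~\ref{thm:sharp}.

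\section{A flow of sets}\label{sec:flow}

We deform each set $\{(x,y):|y|^2<p_j(x)\}$ by letting $p_j$ evolve as the pressure in a porous medium. After an affine change of variables that respects $\Lambda_{n+1}$, the sets converge to balls. Fix $n\ge1$, and put
\[
\kappa=\frac n{n+1},\qquad \lambda(t)=\big(4(n+1)\,t^{1-\kappa}\big)^{1/2},\qquad \gamma=(4(n+1))^{n/2}.
\]
Since $n(1-\kappa)=\kappa$,
\begin{equation}\label{eq:gamma}
t^{-\kappa/2}\lambda(t)^n=\gamma\qquad\text{for all }t>0.
\end{equation}

The next proposition collects known facts about the equation $\partial_tv=\Delta v^{q}$ in $\R^{nd}$, with $q=1+2/d$. They are written in terms of the pressure $p=\frac q{q-1}v^{q-1}$; see \cite{Vazquez}. Estimate \eqref{eq:AB} is due to Aronson and B\'enilan \cite{AB}. Convergence to the Barenblatt solution goes back to Friedman and Kamin \cite{FK}, and the uniform version is in \cite[Chapter 18]{Vazquez}.

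\begin{proposition}\label{prop:PME}
Let $d\ge1$. Let $u\ge0$ be bounded and compactly supported on $\R^{nd}$, with $\int u>0$. There is a continuous function $p\ge0$ on $(0,\infty)\times\R^{nd}$ with the following properties.
\begin{enumerate}
\item The support of $p(t,\cdot)$ remains bounded as long as $t$ remains bounded.
\item $\int\omega_dp(t,x)^{d/2}\,dx=\int u$ for all $t$, and $\omega_dp(t,\cdot)^{d/2}\to u$ in $L^1$ as $t\to0$.
\item On the open set $\{p>0\}$, the function $p$ is $C^\infty$ and satisfies
\begin{gather}
\partial_tp=\tfrac2d\,p\,\Delta p+|\nabla p|^2,\label{eq:PME}\\
\tfrac2d\,\Delta p\ge-\kappa/t.\label{eq:AB}
\end{gather}
\item As $t\to\infty$, $t^\kappa p(t,\lambda(t)x)\to(\rho^2-|x|^2)_+$ uniformly in $x$, where $\rho>0$ is determined by
\begin{equation}\label{eq:mass}
\gamma^d\,\omega_{(n+1)d}\,\rho^{(n+1)d}=\int u .
\end{equation}
\end{enumerate}
\end{proposition}

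For the rest of this section, $\bB$ is conformal. Let $u_j$ be bounded, nonnegative, compactly supported functions on $H_j^n$ with positive integrals. Let $p_j$ and $\rho_j$ be given by Proposition~\ref{prop:PME} with $d=d_j$.

Fix a smooth nondecreasing function $\chi:\R\to[0,1]$ that vanishes on $(-\infty,\delta]$ for some $\delta>0$. For $x\in H^n$ and $y\in H$ define
\[
w_j=p_j(t,B_jx)-|B_jy|^2,\qquad G(w)=\prod_{j=1}^m\chi(t^\kappa w_j),
\]
and set
\[
I(t)=\int_{H^n}\int_HG(w)\,dy\,dx .
\]
The integrand vanishes near every point at which some $p_j(t,B_jx)$ is zero. It is therefore a smooth function of $(t,x,y)$. Since $\bigcap_j\ker B_j=\{0\}$, it has compact support in $(x,y)$, locally uniformly in $t$. So we may differentiate under the integral sign and integrate by parts, and derivatives of $p_j$ are only ever evaluated where $p_j>0$.

Denote by $G_j$ and $G_{ij}$ the first and second partial derivatives of $G$ with respect to the variables $w_i$. Then
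\begin{equation}\label{eq:signs}
G_j\ge0,\qquad w_jG_j\ge0 .
\end{equation}

\begin{lemma}\label{lem:anderson}
Fix $t$ and $x$. For arbitrary vectors $\xi_j\in H_j$,
\[
\int_H\sum_{i,j}G_{ij}(w)\langle\xi_i,B_iy\rangle\langle\xi_j,B_jy\rangle\,dy
\le\frac12\int_H\sum_jG_j(w)|\xi_j|^2\,dy .
\]
\end{lemma}

\begin{proof}
Consider the smooth function
\[
\varphi(\eps)=\int_H\prod_j\chi\Big(t^\kappa\big(p_j(t,B_jx)-|B_jy+\eps\xi_j|^2\big)\Big)\,dy .
\]
Since $\chi$ is nondecreasing, $\varphi$ is a superposition, with nonnegative weights, of functions
\[
\eps\mapsto\big|\{y\in H:\ |B_jy+\eps\xi_j|<r_j\ \text{for all }j\}\big| .
\]
Each of these is even, and each is log-concave by the Brunn-Minkowski inequality. So each is maximal at $\eps=0$, and hence $\varphi''(0)\le0$. On the other hand,
\[
\varphi''(0)=\int_H\Big(4\sum_{i,j}G_{ij}\langle\xi_i,B_iy\rangle\langle\xi_j,B_jy\rangle-2\sum_jG_j|\xi_j|^2\Big)dy .\qedhere
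\]
\end{proof}

In what follows, $p_j$ and its derivatives are evaluated at $(t,B_jx)$.

\begin{lemma}\label{lem:shear}
For every $t>0$,
\[
\iint\sum_jG_j(w)\Big(\frac2{d_j}|B_jy|^2\,\Delta p_j+|\nabla p_j|^2\Big)\,dy\,dx\ge0 .
\]
\end{lemma}

\begin{proof}
Write $x=(x_1,\dots,x_n)$. For $1\le\nu\le n$, let $\xi_{j\nu}\in H_j$ be the $\nu$-th component of $\nabla p_j$, and let $M_{j\nu}$ be the $\nu$-th diagonal block of the Hessian of $p_j$. Then
\[
\sum_\nu|\xi_{j\nu}|^2=|\nabla p_j|^2,\qquad \sum_\nu\tr M_{j\nu}=\Delta p_j .
\]
For each $y$, the integral of $\langle y,\nabla_{x_\nu}\rangle^2G(w)$ with respect to $x$ vanishes. By the chain rule,
\[
\iint\Big(\sum_{i,j}G_{ij}\langle\xi_{i\nu},B_iy\rangle\langle\xi_{j\nu},B_jy\rangle+\sum_jG_j\langle M_{j\nu}B_jy,B_jy\rangle\Big)dy\,dx=0 .
\]
For fixed $x$, the function $G_j(w)$ depends on $y$ only through $\pi(y)$. Apply Lemma~\ref{lem:anderson} to the first sum and Lemma~\ref{lem:isotropy} to the second. This gives
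\[
\iint\sum_jG_j\Big(\frac12|\xi_{j\nu}|^2+\frac{\tr M_{j\nu}}{d_j}|B_jy|^2\Big)dy\,dx\ge0 .
\]
Multiply by $2$ and sum over $\nu$.
\end{proof}

\begin{proposition}\label{prop:monotone}
$I$ is nondecreasing on $(0,\infty)$.
\end{proposition}

\begin{proof}
By \eqref{eq:PME} and the relation $p_j=|B_jy|^2+w_j$,
\begin{align*}
I'(t)&=\iint\sum_jG_j\Big(\partial_tp_j+\frac\kappa tw_j\Big)\\
&=\iint\sum_jG_j\Big(\frac2{d_j}|B_jy|^2\Delta p_j+|\nabla p_j|^2\Big)
+\iint\sum_jw_jG_j\Big(\frac2{d_j}\Delta p_j+\frac\kappa t\Big).
\end{align*}
The first term is nonnegative by Lemma~\ref{lem:shear}. The second is nonnegative by \eqref{eq:AB} and \eqref{eq:signs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
It remains to prove \eqref{eq:L1} for conformal data. Let $u_j$ be as above, and put $P_j(t,x)=t^\kappa p_j(t,\lambda(t)x)$. Substitute $(\lambda(t)x,\,t^{-\kappa/2}y)$ for $(x,y)$. By \eqref{eq:gamma},
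\[
I(t)=\gamma^N\iint\prod_j\chi\big(P_j(t,B_jx)-|B_jy|^2\big)\,dy\,dx .
\]
For all large $t$ we have $P_j(t,x)\le(\rho_j^2-|x|^2)_++\delta$ everywhere. The $j$-th factor then vanishes unless $|B_jx|^2+|B_jy|^2<\rho_j^2$. Write $\rho=(\rho_1,\dots,\rho_m)$ and $v=(\int u_1,\dots,\int u_m)$. By homogeneity and \eqref{eq:mass},
\[
I(t)\le\gamma^NF_{n+1}(\rho)=F_{n+1}\big(\gamma^{1/(n+1)}\rho\big)=\Phi_{n+1}(v).
\]
By Proposition~\ref{prop:monotone}, this bound holds for every $t>0$.

Now let $\chi$ increase to $\one_{(0,\infty)}$. With $u_j(t,\cdot)=\omega_{d_j}p_j(t,\cdot)^{d_j/2}$, we obtain
\[
\int_{H^n}\Phi_1\big(u_1(t,B_1x),\dots,u_m(t,B_mx)\big)\,dx\le\Phi_{n+1}(v).
\]
Along a suitable sequence $t\to0$, each $u_j(t,\cdot)$ converges almost everywhere to $u_j$. Preimages of null sets under $B_j$ are null, and $\Phi_1$ is lower semicontinuous. So Fatou's lemma gives \eqref{eq:L1}.

For general $u_j\in L^1$, truncate, use the monotonicity of $\Phi_{n+1}$, and apply Fatou's lemma again. If some $\int u_j$ is zero, then the left-hand side of \eqref{eq:L1} vanishes.
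\end{proof}

\section{Removing the symmetry hypothesis}

We now prove the first assertion of Theorem~\ref{thm:main}. An arbitrary set becomes partially symmetric when it is multiplied by a ball. We show that the radii of these balls can be chosen so that the resulting loss is bounded, uniformly in $n$ and in the measures of the sets.

\begin{lemma}\label{lem:radii}
For every datum, every $n\ge1$ and every $r\in(0,\infty)^m$, there exists $h\in(0,\infty)^m$ such that the radii $R_j=(r_j^2+eh_j^2)^{1/2}$ satisfy
\begin{gather}
\omega_{nd_j}r_j^{nd_j}\cdot\omega_{d_j}h_j^{d_j}\le\omega_{(n+1)d_j}R_j^{(n+1)d_j},\label{eq:vol}\\
F_{n+1}(R)\le e^{2m}2^{N/2}\Gamma(1+\tfrac N2)\,F_n(r)\,F_1(h).\label{eq:F}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:vol} holds for any $h$. Indeed, the ball of radius $R_j$ in $H_j^n\times H_j$ contains the product of the balls of radii $R_j\sqrt{n/(n+1)}$ and $R_j/\sqrt{n+1}$. By the binomial theorem, $R_j^{2(n+1)}\ge(n+1)\,r_j^{2n}\,eh_j^2$. Therefore
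\[
\Big(\frac{nR_j^2}{n+1}\Big)^n\frac{R_j^2}{n+1}\ge e\Big(\frac n{n+1}\Big)^nr_j^{2n}h_j^2\ge r_j^{2n}h_j^2,
\]
which gives \eqref{eq:vol}.

Since $\log F_n$ is concave and nondecreasing, it has a supergradient $(a_j/r_j)_j$ at $r$, with all $a_j\ge0$. As $z-1\le\frac12(z^2-1)$, we get for all $s\in(0,\infty)^m$
\begin{equation}\label{eq:tangent}
F_n(s)\le F_n(r)\exp\Big(\sum_j\frac{a_j}2\Big(\frac{s_j^2}{r_j^2}-1\Big)\Big).
\end{equation}
Choose
\[
h_j=\frac{r_j}{\sqrt{\max(a_j,1)}} .
\]
Put $\theta_j=a_jh_j^2/r_j^2=\min(a_j,1)$ and $z_j(y)=|B_jy|^2/h_j^2$. Let $D$ be the set of all $y\in H$ with $|B_jy|<R_j$ for every $j$. By Fubini's theorem and \eqref{eq:tangent},
\begin{align*}
F_{n+1}(R)&=\int_DF_n\Big(\big(\sqrt{R_j^2-|B_jy|^2}\,\big)_j\Big)\,dy\\
&\le F_n(r)\int_D\exp\Big(\sum_j\frac{\theta_j}2(e-z_j)\Big)dy .
\end{align*}

We claim that $\theta_j(e-z_j)\le4-z_j$ on $D$. This is clear if $\theta_j=1$. If $\theta_j<1$, then $h_j=r_j$, so $z_j<1+e$ on $D$. Hence
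\[
\theta_j(e-z_j)\le\theta_j(1+e-z_j)\le1+e-z_j\le4-z_j .
\]

Finally, $\|y\|=\max_j|B_jy|/h_j$ is a norm on $H$, whose unit ball has measure $F_1(h)$, and $\sum_jz_j\ge\|y\|^2$. Thus
\[
F_{n+1}(R)\le e^{2m}F_n(r)\int_He^{-\|y\|^2/2}\,dy=e^{2m}F_n(r)\cdot2^{N/2}\Gamma(1+\tfrac N2)F_1(h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Nonconformal data were treated in \S\ref{sec:nec}. Let $\bB$ be conformal, and let $E_j\subset H_j^n$ have positive finite measures $\omega_{nd_j}r_j^{nd_j}$. Take $h$ and $R$ from Lemma~\ref{lem:radii}, and set $\tilde E_j=E_j\times\{|y|<h_j\}$. These sets are partially symmetric. By Theorem~\ref{thm:sharp} and \eqref{eq:vol},
\[
\Lambda_n(\bE)\,F_1(h)=\Lambda_{n+1}(\tilde\bE)\le F_{n+1}(R).
\]
Apply \eqref{eq:F} and divide by $F_1(h)>0$. Since $F_n(r)=\Lambda_n(\bE^\star)$, this is the stated bound for $C_n$.

To compare $C_{n+1}$ with $C_n$, let $E_j\subset H_j\times H_j^n$ have finite measure. After removing a null set, we may assume that the section of $E_j$ over each point of $H_j$ has finite measure. Replace each section by the centered ball in $H_j^n$ of the same measure. The resulting set $E_j'$ is partially symmetric, and $|E_j'|=|E_j|$. Fubini's theorem, the definition of $C_n$, and Theorem~\ref{thm:sharp} give
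\[
\Lambda_{n+1}(\bE)\le C_n\Lambda_{n+1}(\bE')\le C_n\Lambda_{n+1}(\bE^\star).\qedhere
\]
\end{proof}

\section{Odd dimensions}

\begin{lemma}\label{lem:odd}
Let $Z$ be a similarity of a Euclidean space of odd dimension. If $I+Z$ is zero or a similarity, then $Z$ is scalar.
\end{lemma}

\begin{proof}
Both $Z^*Z$ and $(I+Z)^*(I+Z)$ are scalar, so $Z+Z^*=2aI$ for some $a\in\R$. Then $W=Z-aI$ is skew, and $W^*W=Z^*Z-a^2I$ is scalar. A skew operator in odd dimension is singular. Hence $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The form of a direct sum is the product of the forms of its summands, so (4) implies (2) by \cite{Rogers,BLL}. Clearly (2) implies (1), and (1) implies (3) by Theorem~\ref{thm:main}. We show that (3) implies (4).

Choose $J\subset\{1,\dots,m\}$ maximal such that $(B_j)_{j\in J}:H\to\bigoplus_{j\in J}H_j$ is surjective. For $k\notin J$, maximality gives $B_kV_J\ne H_k$, so $B_kV_J=\{0\}$ by (a). Thus $V_J=\{0\}$, and we may use $x_j=B_jx$, $j\in J$, as coordinates on $H$. For $k\notin J$ write
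\[
B_kx=\sum_{j\in J}U_{kj}x_j .
\]
By Lemma~\ref{lem:factor} with $S=J\setminus\{j\}$, each $U_{kj}$ is zero or a similarity.

Form the bipartite graph in which $j\in J$ is joined to $k\notin J$ when $U_{kj}\ne0$. Attach $U_{kj}$ to this edge when it is traversed from $j$ to $k$, and $U_{kj}^{-1}$ when it is traversed backwards. Call the composition of these maps along a path its holonomy. We claim that the holonomy of every cycle is scalar.

A chord splits a cycle into two shorter cycles, and if both have scalar holonomy then so does the original one. It is therefore enough to consider a chordless cycle $j_1,k_1,j_2,\dots,j_l,k_l$. Let $Z:H_{j_1}\to H_{j_1}$ be its holonomy, and let
\[
S=\big(J\setminus\{j_1,\dots,j_l\}\big)\cup\{k_1,\dots,k_{l-1}\}.
\]
Because the cycle has no chords, $V_S$ consists of those $x$ that are supported on $\{j_1,\dots,j_l\}$ and satisfy
\[
x_{j_{i+1}}=-U_{k_ij_{i+1}}^{-1}U_{k_ij_i}\,x_{j_i}\qquad(1\le i<l).
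\]
So $B_{j_1}$ maps $V_S$ bijectively onto $H_{j_1}$. On $V_S$,
\[
B_{k_l}x=U_{k_lj_1}x_{j_1}+U_{k_lj_l}x_{j_l}=U_{k_lj_1}\big(I+(-1)^{l-1}Z\big)x_{j_1}.
\]
By Lemma~\ref{lem:factor}, $I+(-1)^{l-1}Z$ is zero or a similarity. By Lemma~\ref{lem:odd}, $Z$ is scalar. This proves the claim.

In each connected component of the graph, choose a root and a spanning tree. The holonomy along the tree from the root to a vertex $i$ is a positive multiple of an isometry. Use that isometry to identify $H_i$ with the space at the root. The maps $U_{kj}$ on the edges of the tree then become scalar. Every other edge closes a cycle with the tree, so by the claim its map becomes scalar as well. Thus $\bB$ is equivalent to a direct sum of scalar data, one for each component.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson} T. W. Anderson, \emph{The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities}, Proc. Amer. Math. Soc. 6 (1955), 170--176.

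\bibitem{AB} D. G. Aronson and Ph. B\'enilan, \emph{R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$}, C. R. Acad. Sci. Paris 288 (1979), 103--105.

\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ and T. Tao, \emph{The Brascamp-Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. 17 (2008), 1343--1415.

\bibitem{BLL} H. J. Brascamp, E. H. Lieb and J. M. Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. 17 (1974), 227--237.

\bibitem{Burchard} A. Burchard, \emph{Cases of equality in the Riesz rearrangement inequality}, Ann. of Math. 143 (1996), 499--527.

\bibitem{CLL} E. A. Carlen, E. H. Lieb and M. Loss, \emph{A sharp analog of Young's inequality on $S^N$ and related entropy inequalities}, J. Geom. Anal. 14 (2004), 487--520.

\bibitem{Christ} M. Christ, \emph{A sharpened Riesz-Sobolev inequality}, arXiv preprint, June 2017.

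\bibitem{CM} M. Christ and D. Maldague, \emph{A symmetrization inequality shorn of symmetry}, arXiv:1810.06091.

\bibitem{CO} M. Christ and K. O'Neill, \emph{Maximizers of Rogers-Brascamp-Lieb-Luttinger functionals in higher dimensions}, arXiv:1712.00109.

\bibitem{FK} A. Friedman and S. Kamin, \emph{The asymptotic behavior of gas in an $n$-dimensional porous medium}, Trans. Amer. Math. Soc. 262 (1980), 551--563.

\bibitem{Haddad} J. Haddad, \emph{A Rogers-Brascamp-Lieb-Luttinger inequality in the space of matrices}, arXiv:2309.13298.

\bibitem{ILS} K. Ishige, Q. Liu and P. Salani, \emph{A parabolic PDE-based approach to Borell-Brascamp-Lieb inequality}, arXiv:2405.16721.

\bibitem{Lieb} E. H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. 102 (1990), 179--208.

\bibitem{PZ} R. A. Pendavingh and S. H. M. van Zwam, \emph{Skew partial fields, multilinear representations of matroids, and a matrix tree theorem}, Adv. in Appl. Math. 50 (2013), 201--227.

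\bibitem{Riesz} F. Riesz, \emph{Sur une in\'egalit\'e int\'egrale}, J. London Math. Soc. 5 (1930), 162--168.

\bibitem{Rogers} C. A. Rogers, \emph{A single integral inequality}, J. London Math. Soc. 32 (1957), 102--108.

\bibitem{Sobolev} S. L. Sobolev, \emph{On a theorem of functional analysis}, Mat. Sb. 4 (1938), 471--497.

\bibitem{Vazquez} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
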